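\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}

\newtheorem{ethm}{Theorem}[section]
\newtheorem{eprop}[ethm]{Proposition}
\newtheorem{elem}[ethm]{Lemma}
\theoremstyle{definition}
\newtheorem{edefi}[ethm]{Definition}
\newtheorem{erem}[ethm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ent}[1]{\mathrm{Ent}_\mu(#1)}
\newcommand{\dv}{\operatorname{div}_\mu}
\newcommand{\Ric}{\mathrm{Ric}}

\begin{document}

\title{Dimensional contraction in Markov transportation distance\\
by integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bolley, Gentil and Guillin have shown that, under the $CD(R,n)$ condition, a
diffusion semigroup on a compact Riemannian manifold contracts the Markov
transportation distance, with a gain given by a squared entropy difference. Their
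argument goes through a self-improved $\Gamma_2$ inequality and a pointwise gradient
bound for the semigroup. We give a short proof of the full theorem which needs
neither. In terms of the velocity field of a path, two integrations by parts give
the exact dissipation of its action, and one use of the Jensen inequality
concludes. Under $CD(0,n)$ the same computation also handles solutions taken at two
different times.
\end{abstract}

\section{Introduction}

The rate at which two solutions of the heat equation approach each other reflects
the geometry of the underlying space. For the quadratic Wasserstein distance $W_2$,
M.~von Renesse and K.-T.~Sturm~\cite{vRS} identified the best exponential rate with
the best lower bound on the Ricci curvature. The dimension, which is the second
parameter in the $CD(R,n)$ condition of D.~Bakry and M.~\'Emery~\cite{BE}, is seen
by finer estimates. Those of~\cite{BGL15,EKS,Kuw} compare the solutions at two
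distinct times.

\medskip

An estimate at equal times was found by F.~Bolley, I.~Gentil and
A.~Guillin~\cite{BGG}. Let $(P_t)_{t\geq0}$ be a diffusion semigroup on a compact
manifold, with generator $L$ and reversible measure $\mu$. Modifying the
Benamou--Brenier formula~\cite{BB}, they define the \emph{Markov transportation
distance} between probability densities $f$ and $g$ by
$$
T_2^2(f\mu,g\mu)=\inf\Big\{\int_0^1\!\!\int\frac{|\nabla h_s|^2}{\rho_s}\,d\mu\,ds\ ;\
\partial_s\rho_s+Lh_s=0,\ \rho_0=f,\ \rho_1=g\Big\}.
$$
Their main theorem~\cite[Thm.~4.5]{BGG} states that $CD(R,n)$ implies
\begin{equation}\label{eq-main}
T_2^2(P_Tf\mu,P_Tg\mu)\leq e^{-2RT}\,T_2^2(f\mu,g\mu)
-\frac2n\int_0^Te^{-2R(T-t)}\big(\ent{P_tg}-\ent{P_tf}\big)^2dt
\end{equation}
for all $T\geq0$, where $\ent f=\int f\log f\,d\mu$. We know of three derivations of
such a bound on a manifold.

\medskip

$\bullet$ In~\cite{BGG} the $CD(R,n)$ condition is first improved, by the
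two-variable chain rule for $\Gamma_2$, into an inequality on pairs of functions.
An interpolation along the semigroup turns this into a pointwise bound on
$|\nabla P_th|^2/P_t\rho$. That bound is then integrated in space and along the
path. Each of the last three steps has its own Cauchy--Schwarz inequality.

\medskip

$\bullet$ I.~Gentil~\cite{Gen} proves \eqref{eq-main} with $W_2$ in place of $T_2$.
The scheme is the same, with a refined Bochner--Lichnerowicz--Weitzenb\"ock formula
for pairs of $1$-forms and a pointwise bound on the Hodge--de Rham semigroup.

\medskip

$\bullet$ The same three authors and K.~Kuwada~\cite{BGGK} deduce the $W_2$
inequality from the evolution variational inequality of~\cite{EKS}; see~\cite{LW}
for recent tensorial refinements. This route rests on the theory of Wasserstein
geodesics and does not give the statement for $T_2$.

\medskip

The aim of this note is to reach \eqref{eq-main} directly. Let $\rho>0$ and $h$
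both evolve under the semigroup, and consider the \emph{velocity}
$v=\nabla h/\rho$. Integrating by parts, we shall see that
\begin{equation}\label{eq-intro}
\frac{d}{dt}\int\rho\,|v|^2d\mu=-2\int\rho\,\big(|\nabla v|^2+\Ric_L(v,v)\big)d\mu,
\end{equation}
where $\Ric_L$ is the Bakry--\'Emery tensor. The field $v$ need not be a gradient.
But the bracket in \eqref{eq-intro} involves only $v$ and $\nabla v$ at one point,
so $CD(R,n)$ itself bounds it from below by $R|v|^2+(\dv v)^2/n$. Finally the mean
of $\dv v$ along a path is, up to sign, the entropy difference between its
endpoints. This is the whole proof, and its only geometric input is the Bochner
formula.

\medskip

Several ingredients come from earlier work. Pushing a path by the flow and
differentiating its action is the Eulerian method of F.~Otto and
M.~Westdickenberg~\cite{OW}, developed in~\cite{DS,DNS} and also followed
in~\cite{BGG,Gen}. Identity \eqref{eq-intro} is the counterpart for $T_2$ of the
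computation of~\cite{OW} for $W_2$, in which the velocity is a gradient. The square
$|\nabla v|^2$ is present, expanded in other variables, in the Euclidean
computation of~\cite[Lemma~2.1]{BGG} and in~\cite[Prop.~3.1]{Gen}. The
curvature-dimension inequality for vector fields is known,
see~\cite[Cor.~3.6]{Gen} and~\cite{Han}; we reprove it by the usual choice of a test
function with prescribed gradient and Hessian. Our contribution is to observe that,
once the action is integrated in space and written in terms of $v$, the cross terms
cancel. The improved Bochner inequalities and the pointwise semigroup bounds can
then be dispensed with.

\medskip

Section~\ref{sec-circle} displays the cancellation on the circle, as an
illustration only. Section~\ref{sec-def} fixes the setting, and
Section~\ref{sec-cd} contains the proof of \eqref{eq-main}. In
Section~\ref{sec-times} we apply the argument at two different times. Statements
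of~\cite{BGG,Gen} are numbered as in their arXiv versions.

\section{The heat equation on the circle}\label{sec-circle}

Let $\rho>0$ and $h$ solve $\partial_tu=u''$ on $\R/\mathbb Z$, and write
$h'=\rho v$. Then
$$
\frac d{dt}\int\frac{h'^2}{\rho}\,dx=\int\big(2v\,h'''-v^2\rho''\big)dx
=\int\big(-2v'(\rho v)'+2vv'\rho'\big)dx=-2\int\rho\,v'^2\,dx .
$$
If moreover $\rho$ is a probability density depending on $s\in[0,1]$, with
$\partial_s\rho+h''=0$, then
$$
\partial_s\int\rho\log\rho\,dx=\int\rho'v\,dx=-\int\rho\,v'\,dx .
$$
So, for the probability measure $\rho\,dx\,ds$, the action decreases at twice the
second moment of $v'$, whereas the entropy difference is minus the mean of $v'$.
Comparing the two gives \eqref{eq-main} with $R=0$ and $n=1$.

\section{The Markov transportation distance}\label{sec-def}

We work in the setting of~\cite{BGG}. The space $E$ is a smooth compact connected
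Riemannian manifold without boundary, and $d\mu=e^{-V}dx$ is a probability measure
with $V$ smooth (that is, $C^\infty$). For a vector field $X$ we write
$\dv X=\nabla\cdot X-\nabla V\cdot X$, so that
$$
\int u\,\dv X\,d\mu=-\int\nabla u\cdot X\,d\mu
$$
for smooth $u$ and $X$. The semigroup $(P_t)_{t\geq0}$ is generated by
$L=\dv\nabla=\Delta-\nabla V\cdot\nabla$. It commutes with $L$ and preserves the set
$\mathcal F$ of smooth positive probability densities with respect to $\mu$. If
$u_s(x)$ is smooth on $[0,1]\times E$, then $P_tu_s(x)$ is smooth on
$[0,\infty)\times[0,1]\times E$. By compactness, all differentiations under the
integral sign below are therefore legitimate.

\begin{edefi}[\cite{BGG}]
Let $f,g\in\mathcal F$. A pair $(\rho_s,h_s)_{s\in[0,1]}$ of smooth functions on
$[0,1]\times E$ is an \emph{admissible path} from $f$ to $g$ if
$$
\rho_s\in\mathcal F,\qquad\partial_s\rho_s+Lh_s=0,\qquad\rho_0=f,\qquad\rho_1=g .
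$$
Its \emph{action} is $\int_0^1\!\int|\nabla h_s|^2/\rho_s\,d\mu\,ds$, and
$T_2^2(f\mu,g\mu)$ is the infimum of the actions of all such paths.
\end{edefi}

Admissible paths exist: take $\rho_s=(1-s)f+sg$ and $h_s=h$ with $Lh=f-g$.

\section{Contraction under the $CD(R,n)$ condition}\label{sec-cd}

\subsection{The curvature condition and two lemmas}

Let $\Gamma_2(u)=\frac12L|\nabla u|^2-\nabla u\cdot\nabla Lu$.

\begin{edefi}
Given $R\in\R$ and $n\geq1$, the $CD(R,n)$ condition holds if
$$
\Gamma_2(u)\geq R\,|\nabla u|^2+\frac1n(Lu)^2
$$
on $E$ for every smooth function $u$.
\end{edefi}

We set $\Ric_L=\Ric+\nabla^2V$. Indices refer to an orthonormal basis, and
$\nabla X:\nabla Y=\sum_{i,j}\nabla_jX_i\,\nabla_jY_i$. The Bochner formula will be
used in the form
\begin{equation}\label{eq-bochner}
X\cdot\nabla Lu=\dv(\nabla^2u\,X)-\nabla X:\nabla^2u-\Ric_L(X,\nabla u)
\end{equation}
for a smooth function $u$ and a smooth vector field $X$. This is the classical
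commutation rule
$\nabla_i\Delta u=\sum_j\nabla_j\nabla_j\nabla_iu-\Ric(e_i,\nabla u)$, together with
$\nabla(\nabla V\cdot\nabla u)=\nabla^2u\,\nabla V+\nabla^2V\,\nabla u$, contracted
with $X$. For $X=\nabla u$ it takes the familiar form
$$
\Gamma_2(u)=|\nabla^2u|^2+\Ric_L(\nabla u,\nabla u).
$$

\begin{elem}\label{lem-cd}
Under the $CD(R,n)$ condition, every smooth vector field $v$ satisfies
$$
|\nabla v|^2+\Ric_L(v,v)\geq R\,|v|^2+\frac1n(\dv v)^2 .
$$
\end{elem}

\begin{proof}
Fix $x\in E$ and let $S$ be the symmetric part of $\nabla v(x)$. Let $u$ be a smooth
function equal to $v(x)\cdot y+\frac12\,y\cdot Sy$ near $x$, in normal coordinates
$y$ centred at $x$. At this point $\nabla u=v$, $\nabla^2u=S$ and
$Lu=\operatorname{tr}S-\nabla V\cdot v=\dv v$. Since $|\nabla v|\geq|S|$, we get,
at $x$,
\[
|\nabla v|^2+\Ric_L(v,v)\geq\Gamma_2(u)\geq R\,|v|^2+\frac1n(\dv v)^2. \qedhere
\]
\end{proof}

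The second lemma is identity \eqref{eq-intro}. It needs no curvature assumption.

\begin{elem}\label{lem-ipp}
Let $\rho>0$ and $h$ be smooth functions on $E$, and let $v=\nabla h/\rho$. Then
$$
\int\big(2\,v\cdot\nabla Lh-|v|^2L\rho\big)d\mu
=-2\int\rho\,\big(|\nabla v|^2+\Ric_L(v,v)\big)d\mu .
$$
\end{elem}

\begin{proof}
By \eqref{eq-bochner} for the first term and integration by parts for the second,
the left-hand side equals
$$
\int\big(-2\,\nabla v:\nabla^2h-2\rho\,\Ric_L(v,v)+\nabla|v|^2\cdot\nabla\rho\big)d\mu .
$$
Differentiating $\nabla h=\rho v$ gives
$\nabla_j\nabla_ih=\rho\,\nabla_jv_i+v_i\nabla_j\rho$, whence
$$
2\,\nabla v:\nabla^2h=2\rho\,|\nabla v|^2+\nabla|v|^2\cdot\nabla\rho .
$$
The two terms containing $\nabla\rho$ cancel.
\end{proof}

\subsection{The contraction theorem}

\begin{ethm}[Bolley--Gentil--Guillin]\label{thm-main}
Assume the $CD(R,n)$ condition, with $R\in\R$ and $n\geq1$. Then, for all
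$f,g\in\mathcal F$ and $T\geq0$,
$$
T_2^2(P_Tf\mu,P_Tg\mu)\leq e^{-2RT}\,T_2^2(f\mu,g\mu)
-\frac2n\int_0^Te^{-2R(T-t)}\big(\ent{P_tg}-\ent{P_tf}\big)^2dt .
$$
\end{ethm}

\begin{proof}
Take an admissible path $(\rho_s,h_s)$ from $f$ to $g$, and set $\rho=P_t\rho_s$,
$h=P_th_s$ and $v=\nabla h/\rho$. As $P_t$ commutes with $L$, for each $t$ the pair
$(\rho,h)$ is an admissible path from $P_tf$ to $P_tg$. Let $A(t)$ be its action.
Since $\partial_s\rho=-\dv(\rho v)$,
\begin{equation}\label{eq-ent}
\partial_s\ent\rho=\int v\cdot\nabla\rho\,d\mu=-\int\rho\,\dv v\,d\mu .
\end{equation}
Since $\partial_t\rho=L\rho$ and $\partial_th=Lh$, Lemmas~\ref{lem-ipp}
and~\ref{lem-cd} give
\begin{align*}
A'(t)&=\int_0^1\!\!\int\big(2\,v\cdot\nabla Lh-|v|^2L\rho\big)d\mu\,ds\\
&\leq-2R\,A(t)-\frac2n\int_0^1\!\!\int(\dv v)^2\rho\,d\mu\,ds\\
&\leq-2R\,A(t)-\frac2n\big(\ent{P_tg}-\ent{P_tf}\big)^2 .
\end{align*}
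The last line follows from the Jensen inequality for the probability measure
$\rho\,d\mu\,ds$ on $[0,1]\times E$ and from \eqref{eq-ent}. Multiply by
$e^{-2R(T-t)}$ and integrate over $[0,T]$:
$$
T_2^2(P_Tf\mu,P_Tg\mu)\leq A(T)\leq e^{-2RT}A(0)
-\frac2n\int_0^Te^{-2R(T-t)}\big(\ent{P_tg}-\ent{P_tf}\big)^2dt .
$$
The infimum of $A(0)$ over all admissible paths is $T_2^2(f\mu,g\mu)$, which ends
the proof.
\end{proof}

\begin{erem}
The same lines prove the $W_2$ theorem of~\cite{Gen} for $f,g\in\mathcal F$. Let
$\vec L$ be the weighted Hodge--de Rham operator, acting on vector fields. The
Weitzenb\"ock formula gives
$\int v\cdot\vec Lw\,d\mu=-\int(\nabla v:\nabla w+\Ric_L(v,w))\,d\mu$, so
Lemma~\ref{lem-ipp} holds with any smooth field $w$ and $\vec Lw$ in place of
$\nabla h$ and $\nabla Lh$. One then uses the relation
$P_t\dv w=\dv e^{t\vec L}w$ and the Benamou--Brenier formula, both recalled
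in~\cite[Sec.~2]{Gen}.
\end{erem}

\begin{erem}
The longer route of~\cite{BGG} has two benefits that ours lacks: it produces a
pointwise gradient bound of independent interest, and it is written in terms of
$\Gamma$ and $\Gamma_2$ alone. We use the covariant derivative, which is available
under the hypotheses of the theorem.
\end{erem}

\section{Solutions at two different times}\label{sec-times}

A version of \eqref{eq-main} at different times is asked for
in~\cite[Remark~4.6]{BGG}. When $R=0$ it follows from the two lemmas, by letting
each point of the path run for its own time. This device is used
in~\cite{DS} and~\cite[Sec.~5]{BGG}. The term $2n(\sqrt b-\sqrt a)^2$ below is the
one known for $W_2$ from~\cite{BGL15,Kuw}, where similar interpolations of the
times appear.

\begin{eprop}
Assume the $CD(0,n)$ condition. Then, for all $f,g\in\mathcal F$ and $a,b>0$,
\begin{multline*}
T_2^2(P_af\mu,P_bg\mu)\leq T_2^2(f\mu,g\mu)+2n(\sqrt b-\sqrt a)^2\\
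-\frac{2\sqrt{ab}}n\int_0^1\Big(\ent{P_{tb}g}-\ent{P_{ta}f}+\frac n2\log\frac ba\Big)^2dt .
\end{multline*}
\end{eprop}

\begin{proof}
Let $\beta=\sqrt b-\sqrt a$ and $\theta(s)=(\sqrt a+\beta s)^2$, so that
$\theta'=2\beta\sqrt\theta$. Given an admissible path $(\rho_s,h_s)$ from $f$ to
$g$, set
$$
\rho=P_{t\theta(s)}\rho_s,\qquad h=P_{t\theta(s)}\big(h_s-t\theta'(s)\rho_s\big),
\qquad v=\nabla h/\rho .
$$
Then $\partial_s\rho+Lh=0$. Hence $(\rho,h)$ is admissible from $P_{ta}f$ to
$P_{tb}g$, with action $A(t)$ say, and $\varphi=\ent\rho$ satisfies
\eqref{eq-ent}. Moreover $\partial_t\rho=\theta L\rho$ and
$\partial_th=\theta Lh-\theta'\rho$. By the two lemmas and the Jensen inequality
for $\rho\,d\mu$,
$$
A'(t)\leq-\int_0^1\Big(\frac{2\theta}n(\partial_s\varphi)^2+2\theta'\,\partial_s\varphi\Big)ds
=2n\beta^2-\frac2n\int_0^1\theta\Big(\partial_s\varphi+\frac{n\beta}{\sqrt\theta}\Big)^2ds .
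$$
Now $\int_0^1\theta^{-1}ds=1/\sqrt{ab}$ and
$\int_0^1\beta\,\theta^{-1/2}ds=\frac12\log(b/a)$. By the Cauchy--Schwarz
inequality, the last integral in the display is therefore at least
$$
\sqrt{ab}\,\Big(\ent{P_{tb}g}-\ent{P_{ta}f}+\frac n2\log\frac ba\Big)^2 .
$$
It remains to integrate over $t\in[0,1]$ and take the infimum over paths.
\end{proof}

For $a=b$ this is Theorem~\ref{thm-main} with $R=0$.

\end{document}
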